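# Exact magnetization curve and dipolar criticality in the two-step melting of three-sublattice order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three-sublattice order in easy-axis triangular and Kagome antiferromagnets can melt through a power-law ordered phase with exponent $\frac19\le\eta\le\frac14$. Damle predicted the exponent with which the uniform susceptibility diverges in the part $\frac19<\eta<\frac29$ of this phase. Here I obtain the low-field magnetization curve, with its exact amplitude, throughout the phase and at both transitions. I also show that dipolar forces in a monolayer put the lower transition in a new universality class. Its correlation length obeys $\ln\xi\propto|T-T_{c1}|^{-3/7}$, and its critical isotherm is $m^3\simeq 9.14\,k_BTB/(\mu_0^2\ln^4B)$, with a coefficient that is the same for every material. Finally, I prove the predicted divergence, as a lower bound, in a lattice model with vortices and arbitrary ferromagnetic couplings.

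---

Easy-axis antiferromagnets on the triangular and Kagome lattices commonly order in a three-sublattice pattern. The pattern may be ferrimagnetic [1] or antiferromagnetic, with no net moment [2]. It has six equivalent versions, and can therefore melt through two Kosterlitz-Thouless (KT) transitions at $T_{c1}<T_{c2}$. Between them, order-parameter correlations decay as $r^{-\eta}$, with $\eta$ rising from $\frac19$ to $\frac14$ [3].

Damle [4] showed that this phase is visible in the response to a uniform field $B$. For $\frac19<\eta<\frac29$ he predicted $\chi\sim B^{-(4-18\eta)/(4-9\eta)}$. Later work has tested this scaling in simulations [5] and used it to interpret TmMgGaO$_4$ [6], where departures from a pure power law have also been reported [7]. The multicritical points that can end two-step melting have been studied as well [4,8]. To my knowledge, the prediction itself has not been sharpened. It has no amplitude, it gives no signature for $\eta\ge\frac29$, and it covers neither transition. It also omits dipolar forces. These are compatible with three-sublattice order, but their effect on its melting was left open in Ref. [9].

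In this Letter I address these four points. I set $k_B=1$ and take $B>0$. Let $m$ be the moment per unit area, $\chi=\partial m/\partial B$, and $C(r)$ the non-oscillating part of the zero-field correlation function of the moment density. Define $b=9\eta/4$ and $p=b/(1-b)=9\eta/(4-9\eta)$. I find that at every $T\in[T_{c1},T_{c2}]$, as $B\to0$,

$$
m-B\chi\simeq\frac{TM^2}{4B}\,(1-p^2)\tan\frac{\pi p}{2},\qquad B^2\,C(1/M)=2\kappa^2T^2M^4 , \tag{1}
$$

$$
\kappa=\frac{\Gamma(b)}{\pi\Gamma(1-b)}\left[\frac{\sqrt\pi\,\Gamma\!\left(\frac{1+p}{2}\right)}{2\,\Gamma\!\left(\frac p2\right)}\right]^{2-2b}. \tag{2}
$$

The second relation in (1) defines the inverse length $M(B)$, and $\simeq$ means that the ratio of the two sides tends to one. Zero-field data thus fix the singular response with no adjustable parameter.

I then show that dipolar forces are marginal precisely at $\eta=\frac19$, and solve the resulting critical behaviour. These results are renormalization-group (RG) derivations, controlled because the couplings treated perturbatively vanish at long distances. The lattice bound in the last section is a rigorous theorem.

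**Fields and running couplings:** Let $\theta$ be the phase of the three-sublattice order parameter, and put $\phi=3\theta$. The most relevant operator that is odd under spin flip and invariant under the lattice symmetries is $\cos\phi$. As observed in Ref. [4], it represents the uniform moment. Once fluctuations below the scale $r=ae^\ell$ have been eliminated, with $a$ the lattice spacing, the moment density is $Z(\ell)\cos\phi$. With lengths in units of $r$, the action is

$$
S=\int d^2s\left[\frac{(\nabla\phi)^2}{4\pi(1+x)}-\frac{y}{2\pi}\cos2\phi-2\lambda\cos\phi\right]
+\frac{2D}{\pi^2}\iint_{|\vec s-\vec s'|>1}\frac{\cos\phi\,\cos\phi'}{|\vec s-\vec s'|^3}, \tag{3}
$$

together with vortices of $\theta$ of fugacity $z$. Here $1+x=9g$, where $g$ is the running value of $\eta$. Vertex operators are normalized so that $\langle e^{i\phi}e^{-i\phi'}\rangle=s^{-(1+x)}$ at separation $s$ in the Gaussian theory. The six-fold anisotropy favours ferrimagnetic order for $y>0$ and antiferromagnetic order for $y<0$.

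The last term comes from the dipolar energy $\frac{\mu_0}{8\pi}\iint mm'/|\vec R-\vec R'|^3$ of a monolayer with perpendicular moments. Short-range models have $D=0$. The dipolar kernel is non-analytic only at zero wavevector, so modes near the ordering wavevector acquire only local terms.

Eliminating short-distance fluctuations generates neither a uniform field nor a $1/s^3$ tail. Both $\lambda$ and $D$ are therefore renormalized only through $Z$. When $y,z,D$ are small, $C(r)\simeq Z^2/2$, and so

$$
\lambda^2\simeq\frac{B^2r^4C(r)}{2T^2},\qquad D\simeq\frac{\pi\mu_0}{8T}\,rC(r). \tag{4}
$$

On the Gaussian fixed line, the RG eigenvalues of $y$, $z$ and $D$ are $2-18\eta$, $2-1/2\eta$ and $1-9\eta$. All three are negative inside the power-law phase. The first and the third vanish together at $\eta=\frac19$.

**Flow equations:** Near $\eta=\frac19$, vortices have dimension $\frac92$ and can be dropped. At $x=0$ one has $e^{ij\phi}e^{ik\phi'}=s^{jk}:\!e^{ij\phi+ik\phi'}\!:$. Expanding in the separation, and averaging over its direction, gives the terms needed:

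$$
\begin{aligned}
\cos\phi\cos\phi'&\to\tfrac1{2s}-\tfrac s8(\nabla\phi)^2+\tfrac s2\cos2\phi,\\
\cos2\phi\cos2\phi'&\to\tfrac1{2s^4}-\tfrac1{2s^2}(\nabla\phi)^2,\\
\cos2\phi\cos\phi'&\to\tfrac1{2s^2}\cos\phi .
\end{aligned}
$$

Now eliminate the shell $1<s<1+d\ell$, which has area $2\pi\,d\ell$. The first line, at first order in $D$, adds $\frac{D\,d\ell}{2\pi}[4\cos2\phi-(\nabla\phi)^2]$ to the action density. The second, at second order in $y$, adds $\frac{y^2d\ell}{8\pi}(\nabla\phi)^2$. The third multiplies $\cos\phi$ by $1+y\,d\ell/2$.

The dimensions of $\cos\phi$ and $\cos2\phi$ are $(1+x)/2$ and $2(1+x)$. Rescaling therefore gives, at $B=0$,

$$
\dot x=-\tfrac12y^2+2D,\qquad \dot y=-2xy-4D,\qquad \dot D=(y-x)D, \tag{5}
$$

$$
\frac{d\ln C}{d\ell}=-1-x+y, \tag{6}
$$

where a dot denotes $d/d\ell$. With $x,y=O(\epsilon)$ and $D=O(\epsilon^2)$, every omitted term is of higher order in $\epsilon$. On the critical trajectories below, $\epsilon\sim1/\ell$.

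**Equation of state:** I use the exact solution of the sine-Gordon model, following the strategy of Affleck and Oshikawa for spin chains in a staggered field [11]. The solution [10] states the following. If a free field is perturbed by $-2\lambda\int\cos\phi$, with $\langle\cos\phi\cos\phi'\rangle=\frac12s^{-4b}$ and $0<b<1$, then:

- the soliton mass $M$ satisfies $\lambda=\kappa M^{2-2b}$, with $\kappa$ given by (2);
- the free-energy density, in units of $T$, is $-\frac14M^2\tan(\pi p/2)$;
- for $p<1$, the lightest particle has mass $2M\sin(\pi p/2)$.

Run the RG up to the scale $r_*$ at which $\lambda$ reaches a small fixed value. As $B\to0$, $r_*$ diverges, $g\to\eta$, and $y,z,D\to0$. This is also true at $T_{c1}$ and $T_{c2}$, as shown below. What remains is the sine-Gordon model. It is massive and $\int d^2s/s^3$ converges at large $s$, so perturbation theory in $y,z,D$ is infrared finite and its corrections vanish as $B\to0$.

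Restoring units, $\lambda=\kappa(Mr_*)^{2-2b}$. Squaring this and using (4) gives

$$
B^2C(r_*)\,(Mr_*)^{4b}\simeq2\kappa^2T^2M^4 .
$$

The product $Mr_*$ is fixed, and $r^{4b}C(r)$ tends to a constant or varies only logarithmically. We may therefore replace $r_*$ by $1/M$, which gives the second relation in (1). Physically, $TM$ is the line tension of a wall between two of the three field-induced states.

At leading order in $\lambda$, scales below $r_*$ contribute $-\frac{B^2}{2T}\int_{R<r_*}C(R)\,d^2R$ to the free-energy density $f$. For $p<1$ this integral is dominated by its upper limit, and is already contained in the sine-Gordon result. For $p>1$ it is a constant minus a tail beyond $r_*$, and only the constant is new. For $p\ne1$ we thus have

$$
f(B)-f(0)=-\tfrac12\chi_0B^2-\tfrac14TM^2\tan\frac{\pi p}{2}\,[1+o(1)],
$$

with a non-universal $\chi_0$. Since $d\ln M^2/d\ln B\to1+p$, differentiation gives

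$$
\chi-\chi_0\simeq p(1+p)\,\frac{TM^2}{4B^2}\tan\frac{\pi p}2 . \tag{7}
$$

The constant $\chi_0$ cancels in $m-B\chi$, which leaves the first relation in (1).

Inside the phase, $C(r)\simeq Ar^{-9\eta}$, and hence

$$
M^2\simeq\left(\frac{AB^2}{2\kappa^2T^2}\right)^{(1+p)/2}.
$$

For $p<1$, Eq. (7) is then Damle's law $\chi\propto B^{p-1}$, now with its amplitude. For $p>1$ it describes a cusp in $\chi$. The relative corrections are of order $(Ma)^\omega$, up to logarithms. Here $\omega$ is the smallest of $18\eta-2$, $1/\eta-4$ and, if $D>0$, $9\eta-1$.

The point $p=1$, or $\eta=\frac29$, provides a check. There $M\propto B$ and $f(B)-f(0)=-(\pi AB^2/T)\ln(1/Ma)+O(B^2)$, which gives $m-B\chi\simeq2\pi AB/T$ directly. Equation (1) gives the same value, because $\kappa=1/2\pi$ and $(1-p^2)\tan(\pi p/2)\to4/\pi$.

The quantity $m-B\chi$ is the intercept of the tangent to the magnetization curve. It is $O(B^3)$ in a paramagnet, but scales as $B^p$ with $\frac13<p<\frac97$ across the *whole* power-law phase. For $p<1$ and short-range forces, $A$ can be traded for the in-field correlation length $\xi=[2M\sin(\pi p/2)]^{-1}$:

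$$
\frac{B\,m\,\xi^2}{T}\to\frac{1+p}{8\sin\pi p}. \tag{8}
$$

**The two transitions:** Suppose that $C\propto r^{-9\eta}\ell^{\,q}$. Equation (1) then gives $\ln(1/Ma)\simeq\frac{1+p}2|\ln B|$ and

$$
m-B\chi\propto B^p|\ln B|^{q(1+p)/2}.
$$

At $T_{c2}$, the KT flow [12] has $z\propto1/\ell$ and $g\simeq\frac14-\frac1{8\ell}$. Integrating $d\ln C/d\ell=-9g$ gives $q=\frac98$.

At $T_{c1}$ with $D=0$, the critical solutions of (5) are $x=1/2\ell$ and $y=\pm1/\ell$. Equation (6) gives $q=-\frac12\pm1$. These two powers are familiar from the Néel and dimer correlations of the Heisenberg chain [13]. The table lists the results, together with the dipolar case derived next.

| Transition | $q$ | $m-B\chi$ |
|---|---|---|
| $T_{c2}$ | $9/8$ | $B^{9/7}\lvert\ln B\rvert^{9/7}$ |
| $T_{c1}$, ferrimagnetic, short range | $1/2$ | $B^{1/3}\lvert\ln B\rvert^{1/3}$ |
| $T_{c1}$, antiferromagnetic, short range | $-3/2$ | $B^{1/3}\lvert\ln B\rvert^{-1}$ |
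| $T_{c1}$, dipolar | $-2$ | $B^{1/3}\lvert\ln B\rvert^{-4/3}$ |

**Dipolar flow:** On both short-range critical trajectories, a small $D$ varies as $\ell^{\,q}$. In (5) it competes with $y^2\sim\ell^{-2}$. Since $q>-2$ in both cases, an arbitrarily weak dipolar coupling destabilizes both.

To find what replaces them, define $u=y+2x$ and $v=y-2x$. Equations (5) give

$$
\dot u=-yu,\qquad \dot v=yv-8D .
$$

I claim that a solution with $D>0$ tends to the origin if and only if, initially, $u=0$ and $y<4\sqrt D$.

Suppose first that the solution tends to the origin. Since $\dot y<0$ whenever $y=0$, either $y$ is eventually negative or it is always positive. The second alternative is impossible. Indeed, if $v$ were ever non-positive, it would become negative and keep decreasing. If instead $v>0$ throughout, then $y-x>y/2>0$ and $D$ would increase. So $y$ is eventually negative. From then on $|u|$ cannot decrease, and therefore $u\equiv0$.

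On the invariant plane $u=0$, the flow is

$$
\dot x=2(D-x^2),\qquad \dot D=-3xD . \tag{9}
$$

It conserves $c=(x^2-4D)/D^{4/3}$. If $x\le-2\sqrt D$, then $c\ge0$, so $x$ never reaches zero and $D$ grows. Otherwise, either $x>0$ already, or $c<0$. In the latter case the orbit is a bounded loop whose only fixed point is the origin, and $x$ becomes positive. Once $x>0$ it stays positive, and $D$ decreases to zero. Since $x>-2\sqrt D$ is the same as $y<4\sqrt D$, the claim follows.

For $x>0$, Eq. (9) gives $dD^{-1/2}/d\ell=3(1+cD^{1/3}/4)^{1/2}$. Every critical trajectory therefore has the same asymptotic form,

$$
x\simeq\frac{2}{3\ell},\qquad y\simeq-\frac4{3\ell},\qquad D\simeq\frac1{9\ell^2}, \tag{10}
$$

with relative corrections of order $\ell^{-2/3}$.

Equations (9) provide a check on (5). Jian, Xu, Wu and Xu [14] studied an SO(3)-symmetric spin chain coupled to a critical bulk. Their flow at $g_n=\epsilon_v=0$ becomes (9) under $x=-\pi\lambda$ and $D=-\pi^2g_v^2/4$, in their notation. Their interaction is attractive ($D<0$) and runs away, and their symmetry excludes the direction $u$. Neither (10) nor the exponent below arises there. A long-range tail acting on the order parameter itself [15] is a different problem.

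**Dipolar critical point:** Let $t=(T-T_{c1})/T_{c1}$, so that the initial value of $u$ is proportional to $t$. Along (10), the equation $\dot u=-yu$ gives $u\propto t\,\ell^{4/3}$. This becomes comparable with $x\sim1/\ell$ at

$$
\ell_*\propto|t|^{-3/7}.
$$

Equations (5) are invariant under $(x,y,D,\ell)\to(\sigma x,\sigma y,\sigma^2D,\ell/\sigma)$. As $t\to0$, the departure from (10) thus follows one of two fixed curves, rescaled by $\ell_*$. On both of them $y<0$, so $|u|$ increases.

For $t>0$, we have $x=(u-y)/2>u/2$, which stays away from zero. Then $D$ and $y$ decay exponentially, and $x$ tends to a limit proportional to $1/\ell_*$.

For $t<0$, Eqs. (5) give $d\ln(y/u)/d\ell\ge|u|-2|y|$, which keeps $|y|\ge|u|/2$. Consequently $D$ decreases, while $d|u|/d\ell\ge u^2/2$. The anisotropy reaches large negative values at $\ell\propto\ell_*$, and locks $\theta$ into antiferromagnetic order. Hence

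$$
\eta-\tfrac19\propto t^{3/7}\quad(t>0),\qquad \ln\xi\propto|t|^{-3/7}\quad(t<0), \tag{11}
$$

in place of the KT exponent $\frac12$.

At $t=0$, the flow fixes $D$ at the value in (10), while (4) ties $D$ to the measurable correlation function. Together they give

$$
C(r)\simeq\frac{8T}{9\pi\mu_0\,r\ln^2(r/a)}. \tag{12}
$$

The exchange constants, the size of the moments and the lattice have all dropped out of the amplitude. Uniaxial dipolar ferromagnets in three dimensions obey an amplitude relation of a similar kind [17].

At $p=\frac13$, Eq. (1) gives $m\simeq TM^2/(3\sqrt3B)$ and $M^3=B^2\,[rC(r)]_{r=1/M}/(2\kappa^2T^2)$. Inserting (12), with $\ln(1/Ma)\simeq\frac23\ln(B_0/B)$, and restoring $k_B$,

$$
m^3\simeq\mathcal C\,\frac{k_BT\,B}{\mu_0^2\,\ln^4(B_0/B)},\qquad
\mathcal C=\frac{64}{81\sqrt3\,\pi}\,\frac{\Gamma(\frac16)^6\,\Gamma(\frac34)^4}{\Gamma(\frac23)^6\,\Gamma(\frac14)^4}\approx9.14 . \tag{13}
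$$

The microscopic field scale $B_0$ affects only subleading terms.

Equations (11)–(13) apply when the anisotropy is antiferromagnetic, and also when it is ferrimagnetic with $y<4\sqrt D$. In the latter case, the order just below $T_{c1}$ becomes antiferromagnetic. For $y\ge4\sqrt D$, no trajectory of (5) reaches the point $\eta=\frac19$, so the usual lower KT transition is absent. This agrees with the theorem that a repulsive $1/r^3$ tail forbids spontaneous magnetization in two-dimensional Ising systems [16]. What replaces that transition is a strong-coupling question, which I have not resolved.

**A rigorous bound:** The divergence of the susceptibility can be established without the RG. Take Damle's model [4] of angles $\theta_j$ and Ising spins $\tau_j=e^{i\pi t_j}$ on a triangular torus, with ferrimagnetic anisotropy and short-range couplings. Write each zero-field Boltzmann factor in the Villain form $\sum_{n\in\mathbb Z}e^{-n^2/2K_\alpha+in\Phi_\alpha}$.

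The phases $\Phi_\alpha$ are $\theta_i-\theta_j$ and $\pi(t_i-t_j)$ on bonds, and $6\theta_j$ and $3\theta_j-\pi t_j$ on sites. The four corresponding couplings are arbitrary positive numbers, and I call the last one $K$. A field contributes the factor $e^{h\sum_j\tau_j}$.

*Theorem.* Suppose that an infinite-volume limit at $h=0$ satisfies $\langle\cos(\theta_i-\theta_j)\rangle\ge c_0|i-j|^{-\eta}$ for $i\neq j$, with $c_0>0$ and $0<\eta<\frac29$. Then, for every $\varepsilon>0$, $\langle\tau\rangle_h\ge h^{p+\varepsilon}$ for all sufficiently small $h>0$.

*Proof.* For an integer combination $\Phi$ of the $\theta_j$ and $\pi t_j$, put $F(\Phi)=-\ln\langle e^{i\Phi}\rangle$ at $h=0$. Expanding the Boltzmann factors and integrating gives $e^{-F(\Phi)}=\rho(\mathcal L_\Phi)/\rho(\mathcal L_0)$. Here $\mathcal L_\Phi$ is the set of integer vectors $n$ for which $e^{i(\Phi+\sum n_\alpha\Phi_\alpha)}\equiv1$, and $\rho$ sums the Gaussian weight $e^{-\sum n_\alpha^2/2K_\alpha}$ over a set. In particular, $0\le F\le\infty$.

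The set $\mathcal L_0$ is a lattice, and each non-empty $\mathcal L_\Phi$ is one of its cosets. Regev and Stephens-Davidowitz [18] proved that, for any lattice $\mathcal L$ and any vectors $X,Y$,

$$
\rho(\mathcal L+X)^2\rho(\mathcal L+Y)^2\le\rho(\mathcal L)^2\rho(\mathcal L+X+Y)\,\rho(\mathcal L+X-Y).
$$

(Their results were brought to bear on the Villain model in Ref. [19].) It follows that

$$
F(\Phi+\Psi)+F(\Phi-\Psi)\le2F(\Phi)+2F(\Psi). \tag{14}
$$

If $F(\Phi)$ and $F(\Psi)$ are finite, (14) shows that $G_n=F(\Phi+n\Psi)-n^2F(\Psi)$ is finite and concave in the integer $n$. For $\Phi=0$ we have $G_0=G_1=0$, so $G_3\le0$, that is, $F(3\Psi)\le9F(\Psi)$. For general $\Phi$ and any integer $k\ge1$, concavity gives $kG_1\le(k+1)G_0-G_{-k}$. Since $G_{-k}\ge-k^2F(\Psi)$,

$$
F(\Phi+\Psi)\le(1+1/k)F(\Phi)+(1+k)F(\Psi).
$$

Take $\Phi=3(\theta_i-\theta_j)$ and $\Psi=(\pi t_i-3\theta_i)-(\pi t_j-3\theta_j)$. The coset $\mathcal L_\Psi$ contains a vector $n_0$ with just two non-zero entries, equal to $\pm1$. Pairing $n_0+n$ with $n_0-n$ for $n\in\mathcal L_0$, and using $\cosh\ge1$, gives $F(\Psi)\le1/K$. Therefore

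$$
\langle\tau_i\tau_j\rangle\ge e^{-(1+k)/K}\,\langle\cos(\theta_i-\theta_j)\rangle^{9(1+1/k)}. \tag{15}
$$

The remaining step is of Buckingham-Gunton type [20]. Put $\eta'=\eta(1+1/k)$, with $k$ large enough that $\eta'<\frac29$. By (15), the total spin $\Sigma$ of an $L\times L$ block satisfies $\langle\Sigma^2\rangle\ge c_1L^{4-9\eta'}$ in infinite volume, with $c_1>0$ independent of $L$.

All $\tau$ correlations are non-negative. When $\Psi$ involves only the $t_j$, the two terms on the left of (14) are equal, and (14) becomes Griffiths' second inequality. Tiling the torus with blocks therefore bounds the reduced pressure per site:

$$
P(h)-P(0)\ge L^{-2}\ln\langle e^{h\Sigma}\rangle\ge L^{-2}\ln\!\left(1+\tfrac12c_1h^2L^{4-9\eta'}\right).
$$

Choose $L$ to be the smallest integer with $c_1h^2L^{4-9\eta'}\ge2$. Convexity of $P$ then gives

$$
\langle\tau\rangle_h\ge\frac{P(h)-P(0)}{h}\ge c_2\,h^{9\eta'/(4-9\eta')}
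$$

for small $h$, with $c_2>0$. Taking $k$ large completes the proof. ∎

In this model, the decay of the order-parameter correlations alone thus forces $\langle\tau\rangle_h/h$ to diverge at least as fast as Damle predicted, up to an arbitrarily small loss in the exponent. I have not proved the matching upper bound.

All of these results concern clean two-dimensional systems. In layered crystals such as TmMgGaO$_4$, disorder and interlayer coupling limit the range of fields over which Eq. (1) can hold. The dipolar asymptotics also set in slowly: with a weak bare coupling $D_0$, the short-range antiferromagnetic behaviour persists up to $\ell\sim D_0^{-2}$. The best setting for Eqs. (11)–(13) is therefore one in which the dipolar energy is comparable with $T_{c1}$, such as the dipolar transverse-field Ising antiferromagnet of Ref. [9].

---

[1] D. P. Landau, Phys. Rev. B **27**, 5604 (1983).

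[2] S. V. Isakov and R. Moessner, Phys. Rev. B **68**, 104409 (2003).

[3] J. V. José, L. P. Kadanoff, S. Kirkpatrick and D. R. Nelson, Phys. Rev. B **16**, 1217 (1977).

[4] K. Damle, Phys. Rev. Lett. **115**, 127204 (2015).

[5] S. Biswas and K. Damle, arXiv:1603.06473; D. Heidarian and K. Damle, arXiv:1512.01346.

[6] H. Li *et al.*, arXiv:1907.08173; Z. Hu *et al.*, arXiv:2010.06450.

[7] Z. Dun *et al.*, arXiv:2011.00541.

[8] G. Rakala, N. Desai, S. Shivam and K. Damle, arXiv:2109.03178.

[9] S. Humeniuk, Phys. Rev. B **93**, 104412 (2016).

[10] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995); C. Destri and H. de Vega, Nucl. Phys. B **358**, 251 (1991). I use the form given by S. Lukyanov and A. Zamolodchikov, arXiv:hep-th/9611238, whose $\beta^2$, $\xi$, $\mu$ are my $b$, $p$, $\lambda$.

[11] I. Affleck and M. Oshikawa, Phys. Rev. B **60**, 1038 (1999).

[12] J. M. Kosterlitz, J. Phys. C **7**, 1046 (1974).

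[13] I. Affleck, D. Gepner, H. J. Schulz and T. Ziman, J. Phys. A **22**, 511 (1989).

[14] C.-M. Jian, Y. Xu, X.-C. Wu and C. Xu, arXiv:2004.07852, Eq. (11).

[15] X. Pan, C. Ding and Y. Deng, arXiv:2611.29362.

[16] M. Biskup, L. Chayes and S. A. Kivelson, Commun. Math. Phys. **274**, 217 (2007).

[17] A. Aharony and B. I. Halperin, Phys. Rev. Lett. **35**, 1308 (1975).

[18] O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).

[19] M. Aizenman, M. Harel, R. Peled and J. Shapiro, arXiv:2110.09498.

[20] M. J. Buckingham and J. D. Gunton, Phys. Rev. **178**, 848 (1969); M. E. Fisher, Phys. Rev. **180**, 594 (1969).
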